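\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\id}{\mathrm{id}}

\title{Quasisymmetric Flexibility of Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

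\begin{document}

\begin{abstract}
The Morse boundary of a group is a union of compact strata, each with a visual metric that is well defined up to quasisymmetry. We ask how much of the group is recorded by this metric structure, and answer the question for non-uniform lattices in $\Isom(\Hy^n)$, $n\geq 3$: it records $n$ and nothing else. Although two such lattices are quasi-isometric only when they are commensurable, their Morse boundaries are always related by a homeomorphism that is quasisymmetric on every stratum. For $n=3$ it can be taken to be the restriction of a $(1+\epsilon)$-quasiconformal homeomorphism of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group carries two layers of structure, a topology and a quasisymmetry class of metrics. The topology forgets a great deal about the group. The metric forgets nothing that a quasi-isometry can see: by a theorem of Paulin \cite{Pau}, two hyperbolic groups with quasisymmetric boundaries are quasi-isometric.

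The Morse boundary $\partial_*G$, due to Charney and Sultan \cite{CS} and to Cordes \cite{Co}, is defined for every finitely generated group, and it has the same two layers. Once a basepoint is chosen, $\partial_*G$ is a direct limit of compact strata indexed by Morse gauges. Cordes and Hume \cite{CH} equipped the strata with visual metrics and proved that a quasi-isometry induces a homeomorphism which is quasisymmetric on each of them. The resulting invariant is the \emph{metric Morse boundary}.

Charney, Cordes and Murray \cite{CCM} extended Paulin's theorem to this setting. If the boundaries have at least three points, a homeomorphism $f$ between them comes from a quasi-isometry exactly when $f$ and $f^{-1}$ are 2-stable and quasi-mobius. They asked for a quasiconformal version, and Liu \cite{Liu} found quasiconformal and quasisymmetric conditions that serve. All of these conditions are uniform over the choice of basepoint. For a hyperbolic group such uniformity comes for free, and it is natural to ask what the metric Morse boundary determines without it.

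The basic test case is the class of non-uniform lattices in $\Isom(\Hy^n)$, $n\ge3$, which includes the fundamental groups of cusped hyperbolic $n$-manifolds. Here the Morse boundary is the set of points of $S^{n-1}$ that are endpoints of rays with bounded image in the quotient. On the one hand, Schwartz \cite{Sch} proved that quasi-isometric lattices are commensurable, up to conjugation. On the other hand, Charney, Cordes and Sisto \cite{CCS} proved that for $n=3$ the Morse boundaries are all homeomorphic. Their construction is topological, and they asked what happens in higher dimensions; see \cite{FKSZ} for the \v Cech cohomology there. The metric Morse boundary lies between these two theorems. We show that it is on the flexible side, in every dimension.

\begin{maintheorem}
Let $\Gamma$ and $\Gamma'$ be non-uniform lattices in $\Isom(\Hy^n)$, $n\geq 3$. Then there is a homeomorphism $f:\partial_*\Gamma\to\partial_*\Gamma'$ which is quasisymmetric on strata. On each stratum, $f$ agrees with a quasiconformal homeomorphism of $S^{n-1}$.

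If $n=3$, then for any $\epsilon>0$ we may take $f$ to be the restriction of a single $(1+\epsilon)$-quasiconformal homeomorphism of $S^2$.
\end{maintheorem}

Definitions are given in Section \ref{prelim}. In particular, for any two cusped hyperbolic 3-manifolds, some quasi-isometry of $\Hy^3$ matches up the bounded geodesic rays of the one with those of the other. For $n\geq4$ we do not obtain a single quasiconformal map, since our bounds on the dilatation depend on the stratum.

Following \cite{CH}, two groups are \emph{stably equivalent} if every stable subset of either one embeds quasi-isometrically in a stable subset of the other. We get a complete classification.

\begin{cor}
For non-uniform lattices $\Gamma<\Isom(\Hy^n)$ and $\Gamma'<\Isom(\Hy^{n'})$ with $n,n'\geq3$, the following are equivalent.
\begin{enumerate}
\item $n=n'$.
\item There is a homeomorphism $\partial_*\Gamma\to\partial_*\Gamma'$ that is quasisymmetric on strata.
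\item $\partial_*\Gamma$ and $\partial_*\Gamma'$ are homeomorphic.
\item $\Gamma$ and $\Gamma'$ are stably equivalent.
\end{enumerate}
\end{cor}

The proof also identifies the compact sets that fit into a stratum after a quasiconformal change of coordinates: they are exactly the porous sets. Thus each of these lattices contains a stable subset quasi-isometric to $\Hy^{n-1}$ (Corollary \ref{porous cor}). Stable copies of $\Hy^2$ were constructed by Mackay and Sisto \cite{MS}. For comparison, McMullen \cite{Mc} showed that any countable family of quasiconformal images of sets of bounded endpoints has a large intersection; here we make two such sets coincide. Quasisymmetries that match parabolic points instead are studied by Ha\"issinsky and Luo \cite{HL}.

Let us describe the difficulty. A porous set can be pushed away from the parabolic points of any one size by a map of tiny distortion. There are infinitely many sizes, however, and the distortions add up. We therefore interleave the pushes with maps that \emph{lower} the accumulated dilatation on the porous set, at the expense of its holes. In the plane this is a linear problem for $\bar\partial$. In higher dimensions the set may contain flat pieces that never meet a hole, and we first bend it at random so that every line does. This is in the spirit of Nash's corrugations \cite{Na} and of the fractal quasispheres of Bishop \cite{Bi} and David and Toro \cite{DT}. The stretching that follows is modeled on the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. It is carried out in Section \ref{damping}, and the homeomorphism is assembled in Section \ref{homeos}.

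\section{Preliminaries}\label{prelim}

\emph{Throughout the paper, $d=n-1\geq2$.}

\subsection{Quasiconformal maps and porous sets}\label{qc}

An embedding $h$ of one metric space in another is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $|x-a|\leq t|x-b|$ implies $|hx-ha|\leq\eta(t)|hx-hb|$. For a $d\times d$ matrix $A$ with positive determinant, put
$$\dil A=\log\frac{\|A\|^d}{\det A}\geq0,$$
and for a map $h$ write $\dil_h(x)=\dil Dh(x)$. A quasiconformal map with $\dil_h\le\Lambda$ almost everywhere has outer dilatation at most $e^\Lambda$. We have $\dil(AB)\leq\dil A+\dil B$, and
\begin{equation}\label{near id}
\|W-I\|\leq\delta\leq\tfrac12\quad\Longrightarrow\quad \dil W\leq 3d\delta .
\end{equation}

We use three standard facts \cite{V71, He, TV}. First, given $\Lambda$ there is an $\eta$ such that every quasiconformal homeomorphism $h$ of $\R^d$ with $\dil_h\leq\Lambda$ is $\eta$-quasisymmetric, as is $h^{-1}$. Second, a sequence of such maps which agree at two points has a subsequence converging locally uniformly to a quasiconformal homeomorphism with the same bound. Third, each such map extends to a quasi-isometry of $\Hy^{d+1}$.

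\begin{definition}
A set $K\subset\R^d$ is \emph{$\kappa$-porous}, where $0<\kappa<1$, if every ball of radius $r$ contains a ball of radius $\kappa r$ disjoint from $K$. It is \emph{porous} if this holds for some $\kappa$.
\end{definition}

Quasisymmetric homeomorphisms of $\R^d$ take porous sets to porous sets \cite{V87}.

\subsection{The metric Morse boundary}

Let $X$ be a proper geodesic space with basepoint $o$. A geodesic is \emph{$N$-Morse} if each $(\lambda,\epsilon)$-quasi-geodesic with endpoints on it stays within $N(\lambda,\epsilon)$ of it. Let $X^{(N)}$ be the set of points joined to $o$ by an $N$-Morse geodesic. We recall Theorem A of \cite{CH}. The set $X^{(N)}$ is hyperbolic. It is \emph{stable}, meaning that it is quasi-convex and its points are joined by uniformly Morse geodesics, and every stable subset lies in some $X^{(N)}$. The Morse boundary $\partial_*X$ is the direct limit of the Gromov boundaries $\partial X^{(N)}$. We call these the \emph{strata}, and give them visual metrics.

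\begin{definition}
A bijection $f:\partial_*X\to\partial_*Y$ is \emph{quasisymmetric on strata} if for every $N$ there is an $N'$ such that $f$ restricts to a quasisymmetric embedding $\partial X^{(N)}\to\partial Y^{(N')}$, and the same is true of $f^{-1}$.
\end{definition}

Such a bijection is a homeomorphism. By the same theorem of \cite{CH}, quasi-isometries induce maps of this kind. So the notion is independent of basepoints and makes sense for groups.

\subsection{Non-uniform lattices}

Let $\Gamma<\Isom(\Hy^n)$ be a non-uniform lattice. Choose a $\Gamma$-invariant family of open horoballs with disjoint closures, one at each parabolic point, so that $\Gamma$ acts cocompactly on their complement $X$. With its path metric $d_X$, the space $X$ is CAT(0), and the horospheres bounding it are convex flats of dimension $d$ \cite[II.11]{BH}. It is quasi-isometric to $\Gamma$. We write $d_\Hy$ for the hyperbolic metric. Then $d_\Hy\leq d_X$, and by cocompactness $d_X$ is bounded in terms of $d_\Hy$.

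Work in the upper half-space $\R^d\times(0,\infty)$, normalized so that $\R^d\times(1,\infty)$ is one of the horoballs, and let $o=(0,1)$. The other horoballs are Euclidean balls of diameter $s(p)\le1$, tangent to $\R^d$ at the points $p$ of a dense set $P$. Their disjointness gives
\begin{equation}\label{separated}
|p-p'|\geq\sqrt{s(p)s(p')}\geq\min\{s(p),s(p')\}\qquad(p\neq p').
\end{equation}
For $m\geq1$ define the compact sets
$$\Bad_m=\{x\in\R^d \mid |x|\leq m \text{ and } |x-p|\geq s(p)/m \text{ for all } p\in P\},$$
and let $\Bad=\bigcup_m\Bad_m$. The vertical line over $x$ reaches depth greater than $D$ in the horoball at $p$ exactly when $|x-p|<\frac12e^{-D}s(p)$. Hence a set of points at infinity lies in some $\Bad_m$ if and only if the hyperbolic rays from $o$ to these points stay in a bounded neighborhood of $X$. Fixed points of loxodromic elements of $\Gamma$ lie in $\Bad$.

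\begin{lemma}\label{bad porous}
Each $\Bad_m$ is porous.
\end{lemma}

\begin{proof}
If not, there are balls $B(x_j,r_j)$ in which $\Bad_m$ is $o(r_j)$-dense. The radii are bounded, and shrinking by a fixed factor we may take $r_j\leq1$. Let $a_j$ be the isometry of $\Hy^n$ extending $y\mapsto x_j+r_jy$. The points $a_j(o)$ are a bounded distance from $X$, so we can pick $g_j\in\Gamma$ such that $g_ja_j$ subconverges to an isometry $g$. Each $y\in B(0,1)$ is a limit of points $y_j$ with $a_j(y_j)\in\Bad_m$, and $g_ja_j$ takes the vertical ray below $(y_j,1)$ into the closed $\log m$-neighborhood of $X$. So $g$ does the same to the ray below $(y,1)$. Thus the open set $g(B(0,1))$ contains no parabolic point, which is impossible.
\end{proof}

The next two statements identify the metric Morse boundary. The description for $n=3$ is in \cite[Section 6]{CCS}, and the projection argument below is taken from there.

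\begin{lemma}\label{Morse geodesics}
\begin{enumerate}
\item An $N$-Morse geodesic of $X$ is a quasi-geodesic of $\Hy^n$, with constants depending only on $N$.
\item A hyperbolic geodesic $\alpha$ in the $D$-neighborhood of $X$ is a bounded distance from an $N$-Morse geodesic of $X$, with $N$ and the bound depending only on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $\pi$ be the nearest point projection of $X$ onto an $N$-Morse geodesic. This geodesic is uniformly contracting \cite{CS}. So there is a $D=D(N)$ such that, whenever $d_X(\pi x,\pi y)>D$, the segment $[x,y]$ passes within $D$ of both $\pi x$ and $\pi y$ \cite[Section 3]{BF}. If $x$ and $y$ lie on one horosphere, this produces a uniformly Morse Euclidean segment of length at least $d_X(\pi x,\pi y)-2D$ in a flat of dimension at least two. Such segments have bounded length. Hence horospheres have uniformly bounded image under $\pi$. Extend $\pi$ to $\Hy^n$ by sending each horoball to a point in the image of its boundary. The extension is a coarsely Lipschitz retraction of $(\Hy^n,d_\Hy)$ onto the geodesic with the metric $d_X$, and (1) follows.

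(2): Pushing $\alpha$ out of the horoballs multiplies lengths by at most $e^D$ and gives a quasi-geodesic $\bar\alpha$ in $X$. It suffices to show that $\bar\alpha$ is uniformly Morse. Take a path in $X$ with endpoints on $\bar\alpha$, each subpath of which has length at most $\lambda d_X+\lambda$, where $d_X$ is the distance between its ends. Choose $R>D$ with $\cosh R\geq2\lambda e^D$. An excursion of length $\ell$ outside the hyperbolic $R$-neighborhood of $\alpha$ projects to a path of length at most $\ell/\cosh R$ in $\alpha$. Its ends are therefore at $d_X$-distance at most $C(R,D)+\ell/2\lambda$, and this bounds $\ell$.
\end{proof}

Let $C_m\subset\Hy^n$ be the union of the rays from $o$ to $\Bad_m$. It is quasi-convex.

\begin{proposition}\label{strata}
Each inclusion $X^{(N)}\to\Hy^n$ is a quasi-isometric embedding, with image in a bounded neighborhood of some $C_m$. Each $C_m$ lies in a bounded neighborhood of some $X^{(N)}$. The induced maps identify $\partial_*X$ with $\varinjlim\Bad_m$, and on each stratum the visual metric is quasisymmetric to the Euclidean metric.
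\end{proposition}

\begin{proof}
The inclusion is a quasi-isometric embedding by stability and Lemma \ref{Morse geodesics}(1). The same lemma shows that for $y\in X^{(N)}$ the hyperbolic segment $[o,y]$ stays uniformly close to $X$. Fix distinct $\xi_1,\xi_2\in\Bad$, and choose $g\in\Gamma$ with $go$ uniformly close to $y$. For at least one $i$, the concatenation of $[o,go]$ and $g[o,\xi_i)$ is a uniform quasi-geodesic. The ray $[o,g\xi_i)$ then stays uniformly close to $X$ and passes uniformly close to $y$, so $y$ is close to $C_m$ for some $m=m(N)$. The second assertion is Lemma \ref{Morse geodesics}(2). Finally, $X^{(N)}$ is quasi-convex in $X$, hence almost geodesic, and a quasi-isometric embedding between almost geodesic hyperbolic spaces induces a quasisymmetric embedding of their boundaries \cite{BS}.
\end{proof}

\section{Lowering the dilatation on a porous set}\label{damping}

In this section $K\subset\R^d$ is a fixed compact $\kappa$-porous set, and $\mathcal D$ is the group of compactly supported smooth diffeomorphisms of $\R^d$. We write $\supp h$ for the closure of the set of points moved by $h$. We also fix a smooth function $\varphi\geq0$, supported in $(-1,1)^d$, whose $\Z^d$-translates sum to $1$.

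\begin{definition}
A map $h\in\mathcal D$ is \emph{$r$-regular} if $\|Dh(x)^{-1}D^2h(x)\|\leq1/r$ for all $x$.
\end{definition}

If $h$ is $r$-regular and $|x-y|\leq\tau r$ with $\tau\leq1/4$, then Gronwall's inequality gives
\begin{equation}\label{slow}
Dh(y)=Dh(x)(I+E),\qquad\|E\|\leq2\tau .
\end{equation}
In particular $\dil_h(y)\leq\dil_h(x)+6d\tau$. If moreover $\|D\psi\|,\|(D\psi)^{-1}\|\leq M$ and $\|D^2\psi\|\leq L/r$, then by the chain rule
\begin{equation}\label{compose}
h\psi \text{ is } r/(M^3+ML)\text{-regular}.
\end{equation}

The goal of the section is the following statement. It will be important that $M$ does not depend on $\tau$.

\begin{proposition}\label{damp}
There are constants $T\geq\gamma>0$ and $M>0$ such that for every $\tau\in(0,1/4]$ there is a $\theta\in(0,1]$ with the following property. If $h\in\mathcal D$ is $r$-regular and $\dil_h\leq T$ on $K$, then some $\psi\in\mathcal D$ satisfies:
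\begin{enumerate}
\item $|\psi-\id|\leq\tau r$, and $\supp\psi$ lies within $\tau r$ of $K$ and within $\tau r$ of $\supp h$;
\item $\dil_\psi\leq M$ everywhere, and $h\psi$ is $\theta r$-regular;
\item $\dil_{h\psi}\leq T-\gamma$ on $K$.
\end{enumerate}
If $d=2$, then $T$ and $M$ can be chosen as small as we like.
\end{proposition}

Where $\dil_h$ is large, $Dh$ has a direction that it contracts strongly compared with its norm. Precomposing with a stretch in that direction raises the determinant and hardly changes the norm. To stretch at every point of $K$ while moving points only slightly, we must compress somewhere else on the same line. So we first arrange that all lines spend a definite proportion of their time in holes.

\subsection{Bending lines into holes}

Set $c=\frac12(\kappa/2)^d$. The point of the next lemma is that $c$ is independent of $\delta$.

\begin{lemma}[Bending]\label{bend}
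For each $\delta>0$ there are $L,C\geq1$, depending only on $d,\kappa,\delta$, such that for every $\rho>0$ there are smooth maps $g:\R^d\to[0,1]$ and $w:\R^d\to\R^d$ with the following properties.
\begin{enumerate}
\item $g=0$ on $K$, and $\|D^kg\|\leq C\rho^{-k}$ for $k=1,2$.
\item $|w|\leq C\rho$, $\|Dw\|\leq\delta$ and $\|D^2w\|\leq C/\rho$.
\item For all $z,e\in\R^d$ with $1\leq|e|\leq2\sqrt d$,
$$m(z,e):=\frac1{L\rho}\int_0^{L\rho}g\big((\id+w)(z+te)\big)\,dt\geq c .$$
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, $\rho=1$. By mollifying an indicator function, choose $g$ as in (1) with $g=1$ wherever $\dist(\cdot,K)\geq\kappa/2$. By porosity, the average of $g$ over any ball of radius at least $1$ is at least $(\kappa/2)^d=2c$.

Let $\omega_j$, $j\in\Z^d$, be independent and uniformly distributed in $B(0,2^d)$, and put
$$w(z)=\sum_j\varphi(z/Q-j)\,\omega_j .$$
Fix $Q\geq1$ so large that $\|Dw\|\leq\min\{\delta,1\}$ for all choices of the $\omega_j$. Then (2) holds. For any $z$, one of the coefficients $\varphi(z/Q-j)$ is at least $2^{-d}$. Conditioned on the other variables, $z+w(z)$ is thus uniformly distributed in a ball of radius at least $1$. It follows that $m(z,e)$ has expectation at least $2c$, whatever $L$ is.

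Take $L=RQ$, with $R$ large. The variable $m(z,e)$ depends on $O(R)$ of the $\omega_j$, and changing one of them changes it by at most $2\sqrt d/R$. McDiarmid's bounded differences inequality \cite{McD} gives
$$\operatorname{Prob}\big(m(z,e)<\tfrac32c\big)\leq\exp(-c'R),$$
with $c'>0$ independent of $R$. Also, $m$ is $O(1)$-Lipschitz in $z$ and $O(L)$-Lipschitz in $e$. So (3) follows if $m\geq\frac32c$ on a net whose spacing is a small constant in $z$ and a small constant times $1/L$ in $e$. Only finitely many points of the net need to be considered, since $m=1$ when $z$ is far from $K$.

Each of the corresponding bad events shares a variable with $O(L^{2d})$ of the others. The Lov\'asz local lemma \cite{AS} says that finitely many events of probability at most $p$, each independent of all but $\Delta$ of the others, can be avoided simultaneously when $3p(\Delta+1)\leq1$. This holds for $R$ large in terms of $d,\kappa,\delta$.
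\end{proof}

\subsection{Stretching in a short direction}

Call a vector $y\neq0$ \emph{$t$-short} for a matrix $A$ if $|Ay|\leq t\|A\|\,|y|$. A short vector cannot always be chosen continuously, so we treat one coordinate cone at a time.

\begin{lemma}[Stretching]\label{stretch}
For each $\delta\in(0,1/10]$ there are $M_0,M_1\geq1$ with the following property. Given $\epsilon\in(0,\delta/2M_0]$, $\tau\in(0,1/4]$ and $i\in\{1,\dots,d\}$, there is a $\theta$ such that for every $r$-regular $h\in\mathcal D$ some $\psi\in\mathcal D$ satisfies (1) and (2) of Proposition \ref{damp} with $M=M_1$, and such that for $x\in K$ the matrices $A=Dh(x)$ and $A'=D(h\psi)(x)$ satisfy:
\begin{itemize}
\item[(a)] $\dil A'\leq\dil A+14d\delta$;
\item[(b)] if $y$ is $t$-short for $A$, then $A'$ has a $2(t+2\epsilon M_0)$-short vector $y'$ with $|y'-y|\leq2\delta|y|$;
\item[(c)] if $A$ has an $\epsilon/(8\sqrt d)$-short vector $y$ with $|y_i|\geq|y|/(2\sqrt d)$, then $\dil A'\leq\dil A+14d\delta-c/3$.
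\end{itemize}
\end{lemma}

\begin{proof}
Let $L,C$ be given by Lemma \ref{bend}, and set $M_0=LC$. We use two scales $\rho\ll\sigma\ll r$. The ratio $\sigma/r$ is chosen small first, and then $\rho/\sigma$. Both ratios depend only on $d,\kappa,\delta,\epsilon,\tau$.

We begin with a field of short directions. Call $j\in\sigma\Z^d$ \emph{active} if $\dist(j,K)\leq2\sqrt d\,\sigma$ and there is a vector $e_j$ with $i$-th coordinate $1$ such that
$$|e_j|\leq2\sqrt d,\qquad |Dh(j)e_j|\leq\tfrac\epsilon2\|Dh(j)\| .$$
An active point lies in $\supp h$, since $Dh(j)\neq I$. Put $\varphi_j(z)=\varphi((z-j)/\sigma)$ and, summing over active points,
$$\chi_0=\sum\varphi_j,\qquad e=\frac1{\chi_0}\sum\varphi_je_j,\qquad\chi=\vartheta(\chi_0).$$
Here $\vartheta$ is a fixed smooth function with values in $[0,1]$ that vanishes on $[0,\frac12]$ and has $\vartheta(1)=1$. On $\supp\chi$ we have $1\leq|e|\leq2\sqrt d$, and the $k$-th derivatives of $e$ and $\chi$ are $O(\sigma^{-k})$. By \eqref{slow}, if $\sigma/r$ is small then
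\begin{equation}\label{short}
|Dh(x)e(z)|\leq\epsilon\|Dh(x)\|\qquad\text{for } z\in\supp\chi,\ |x-z|\leq\sigma .
\end{equation}

Next we bend. Take $g,w$ from Lemma \ref{bend} at scale $\rho$. Let $\chi_1$ be a cutoff at scale $\sigma$, equal to $1$ on the $\sigma$-neighborhood of $\supp\chi$ and supported in its $2\sigma$-neighborhood. Set $\Phi=\id+\chi_1w$ and $G=g\circ\Phi$. For $\rho/\sigma$ small we have $\|D\Phi-I\|\leq2\delta$, so $\Phi\in\mathcal D$.

Now we stretch. Define
$$u(z,v)=\frac12\int_0^{L\rho}\Big(1-\frac t{L\rho}\Big)G(z+tv)\,dt,\qquad S(z)=z+\chi(z)\,u(z,e(z))\,e(z).$$
For $z\in\supp\chi$ let $\xi(z)$ be the gradient of $u$ in its first variable at $(z,e(z))$. Then $|\xi|\leq M_0$. The segment from $z$ to $z+L\rho\,e(z)$ lies in $\{\chi_1=1\}$, so integration by parts gives
\begin{equation}\label{gain}
\xi(z)\cdot e(z)=\tfrac12\big(m(z,e(z))-G(z)\big)\geq\tfrac12\big(c-G(z)\big).
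\end{equation}
Since $u$ and its derivative in $v$ are $O(\rho)$,
$$DS=I+\chi\,e\otimes\xi+O(\rho/\sigma),$$
where $e\otimes\xi$ is the map $y\mapsto(\xi\cdot y)e$. The determinant of $I+\chi\,e\otimes\xi$ is $1+\chi\,\xi\cdot e\geq\frac12$. So for $\rho/\sigma$ small, $S$ is a local diffeomorphism equal to the identity outside a compact set, and therefore lies in $\mathcal D$.

Put $\psi=S\circ\Phi^{-1}$. The norms of $D\psi$ and its inverse are bounded in terms of $d$ and $M_0$, which determines $M_1$. Moreover $|\psi-\id|=O(\rho)$, $\|D^2\psi\|=O(1/\rho)$, and $\supp\psi$ lies within $O(\sigma)$ of the active points. Together with \eqref{compose}, this proves (1) and (2).

Let $x\in K$ and $z=\Phi^{-1}(x)$, so that $G(z)=g(x)=0$. By \eqref{slow} and the chain rule,
$$A'=AUW,\qquad U=I+\chi\,e\otimes\xi+O(\rho/\sigma),\qquad W=D\Phi(z)^{-1},$$
where $\chi,e,\xi$ are evaluated at $z$. For $\rho/\sigma$ small, \eqref{short} and \eqref{gain} give
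$$\|AU-A\|\leq2\epsilon M_0\|A\|\leq\delta\|A\|,\qquad\det U\geq(1+\chi(z)c/2)(1-\delta).$$
Since $\|W-I\|\leq4\delta$, we conclude from \eqref{near id} that
$$\dil A'\leq\dil A+14d\delta-\log(1+\chi(z)c/2).$$
This proves (a).

In case (c), the vector $e_0=y/y_i$ has $|e_0|\leq2\sqrt d$ and $|Ae_0|\leq\frac\epsilon4\|A\|$. By \eqref{slow}, every $j$ with $\varphi_j(z)\neq0$ is then active. So $\chi(z)=1$, and $\log(1+c/2)\geq c/3$.

For (b), take $y'=W^{-1}y$. Then $|A'y'|=|AUy|\leq(t+2\epsilon M_0)\|A\|\,|y|$, while
$$\|A'\|\,|y'|\geq\frac{(1-\delta)(1-2\delta)}{1+2\delta}\|A\|\,|y|\geq\tfrac12\|A\|\,|y| .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{damp}, apart from its last sentence]
Let $\gamma=c/6$. Choose $\delta\leq1/10$ so that $14d^2\delta\leq\gamma$ and $(1+2\delta)^d-1\leq1/(4\sqrt d)$. Choose $\epsilon_d,\epsilon_{d-1},\dots,\epsilon_1\leq\delta/2M_0$, in this order, so that the numbers $t_i=\epsilon_i/(8\sqrt d)$ satisfy
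$$2(t_i+2\epsilon_iM_0)\leq t_{i+1}.$$
Set $T_0=(d-1)\log(1/t_1)$, $T=T_0+2\gamma$ and $M=dM_1$.

Apply Lemma \ref{stretch} successively for $i=1,\dots,d$, with parameters $\epsilon_i$ and $\tau/d$, each time to the map and regularity scale produced by the previous step. The composition $\psi=\psi_1\cdots\psi_d$ satisfies (1) and (2).

Let $x\in K$. By (a), $\dil_{h\psi}(x)\leq\dil_h(x)+\gamma$, which proves (3) when $\dil_h(x)\leq T_0$. Otherwise the ratio of the least to the greatest singular value of $Dh(x)$ is at most $t_1$, so $Dh(x)$ has a $t_1$-short unit vector $y$. Pick $i$ with $|y_i|\geq1/\sqrt d$. By (b), just before the $i$-th step the derivative at $x$ has a $t_i$-short vector $y'$ with $|y'-y|\leq1/(4\sqrt d)$. Then $|y_i'|\geq|y'|/(2\sqrt d)$, so (c) applies at that step. Hence
$$\dil_{h\psi}(x)\leq\dil_h(x)+\gamma-c/3\leq T-\gamma .\qedhere$$
\end{proof}

\subsection{The planar case}

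When $d=2$ we identify $\R^2$ with $\C$, and no bending is needed. The following lemma uses the moment matching familiar from Vitushkin's localization method in rational approximation.

\begin{lemma}\label{dbar}
There is a $C=C(\kappa)$ such that for every $\rho>0$ some smooth $V:\C\to\C$ satisfies $\bar\partial V=1$ on $K$ and $\|D^kV\|\leq C\rho^{1-k}$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
Take $\rho=1$. For $j\in\Z^2$ let $\varphi_j=\varphi(\cdot-j)$, and choose a disc $B(a_j,\kappa)\subset B(j,1)$ disjoint from $K$. Fix a smooth radial function $\zeta$ of integral $1$ supported in $B(0,\kappa/2)$, and put
$$G_j=\sum_{k=0}^2c_{jk}\,(\partial^k\zeta)(\cdot-a_j),\qquad c_{jk}=\frac{(-1)^k}{k!}\int\varphi_j(z)(z-a_j)^k .$$
By the mean value property and Taylor's formula, $\varphi_j-G_j$ integrates to zero against $1$, $z$ and $z^2$. So its Cauchy transform $V_j=(\varphi_j-G_j)*\frac1{\pi z}$ is $O((1+|z-j|)^{-4})$, as are its first two derivatives. The sum $V=\sum V_j$ has the required bounds, and $\bar\partial V=1-\sum G_j$ equals $1$ on $K$.
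\end{proof}

\begin{proof}[Proof of the last sentence of Proposition \ref{damp}]
Let $\mu_h=\bar\partial h/\partial h$, so that $\dil_h=\log\frac{1+|\mu_h|}{1-|\mu_h|}$. Fix any $k\in(0,\frac12]$, and let $T=\log\frac{1+k}{1-k}$. As before we use scales $\rho\ll\sigma\ll r$, and we write $o(1)$ for terms that tend to zero uniformly with $\sigma/r$ and $\rho/\sigma$. Put
$$\nu(z)=\sum\mu_h(j)\,\varphi((z-j)/\sigma),\qquad\psi=\id-t\nu V .$$
The sum is over the points $j\in\sigma\Z^2$ within $2\sigma$ of $K$, the function $V$ comes from Lemma \ref{dbar}, and $t>0$ is small in terms of $\kappa$. Then $\|D\psi-I\|\leq Ct+o(1)$. So $\psi\in\mathcal D$, and (1) and (2) hold, with $M$ as small as we like when $t$ is small.

Let $x\in K$ and $\mu=\mu_h(x)$, so $|\mu|\leq k$. By \eqref{slow}, $\nu(x)=\mu+o(1)$, and $D(h\psi)(x)$ is $Dh(x)$ precomposed with a map $y\mapsto\alpha y+\beta\bar y$, where
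$$\alpha=1-t\mu\,\partial V(x)+o(1),\qquad\beta=-t\mu+o(1).$$
Therefore
$$|\mu_{h\psi}(x)|=\left|\frac{\beta+\mu\bar\alpha}{\alpha+\mu\bar\beta}\right|=|\mu|\,\frac{|\bar\alpha-t|}{\big|\alpha-t|\mu|^2\big|}+o(1)=|\mu|\big(1-t(1-|\mu|^2)+O(t^2)\big)+o(1).$$
Fix $t$ small, and then the two ratios. The right side is then at most $(1-t/4)k$, which gives (3) with $\gamma>0$ depending only on $k$ and $t$.
\end{proof}

\section{Homeomorphisms between Morse boundaries}\label{homeos}

\subsection{Pushing a porous set into a stratum}

The only property of the parabolic points used in this subsection is \eqref{separated}.

\begin{theorem}\label{push}
Let $K\subset\R^d$ be compact and porous, and let $F$ be a compact subset of some $\Bad_m$. Then there is a quasiconformal homeomorphism $h$ of $\R^d$ that fixes $F$ pointwise and takes $K$ into $\Bad_{m'}$ for some $m'$. If $d=2$, the dilatation of $h$ can be made as close to $1$ as we like.
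\end{theorem}

\begin{proof}
Let $K$ be $\kappa$-porous, and take $T,\gamma,M$ from Proposition \ref{damp}. Set $\Lambda=2T+M$, which can be made arbitrarily small if $d=2$. Let $\eta$ be the function associated with $\Lambda$ in Section \ref{qc}, enlarged so that $\eta(m)\geq1$. Fix a smooth $\zeta:\R^d\to[0,1]$ supported in the unit ball, with $\zeta(0)=1$. Choose $a,\beta\in(0,\frac1{12}]$ and then $b,\tau$ so that
$$a\leq\frac1{4\eta(m)},\qquad 18da\leq\frac\gamma2,\qquad 3d\beta\|D\zeta\|_\infty\leq\frac\gamma2,\qquad \beta\|D\zeta\|_\infty\leq\frac12,$$
$$b=\kappa\beta a,\qquad\tau=\min\Big\{\frac b8,\frac\gamma{6d}\Big\}.$$

For a homeomorphism $h$ and $p\in P$, measure the size of $p$ as seen from the domain of $h$ by
$$\ell_h(p)=\max\{|h^{-1}(y)-h^{-1}(p)| : |y-p|=s(p)\}.$$
If $h^{-1}$ is $\eta$-quasisymmetric, then
\begin{equation}\label{size}
|z-p|\geq s(p)/m\quad\Longrightarrow\quad|h^{-1}(z)-h^{-1}(p)|\geq\ell_h(p)/\eta(m).
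\end{equation}

We will find a constant $\theta\leq b/16$ and construct maps $h_k\in\mathcal D$ such that, with $r_k=\theta^k$,
\begin{itemize}
\item[(i)] $h_k$ is $r_k$-regular;
\item[(ii)] $\dil_{h_k}\leq T-\gamma$ on $K$, and $\dil_{h_k}\leq\Lambda$ everywhere;
\item[(iii)] $\supp h_k$ is at distance at least $r_k$ from $F$.
\end{itemize}
Start with $h_0=\id$. Given $h_k$, abbreviate $r_k$ to $r$.

Call $p\in P$ \emph{$k$-large} if $\ell_{h_k}(p)\geq r$, and consider the points $q=h_k^{-1}(p)$ with $p$ $k$-large. By \eqref{separated} and \eqref{size}, they are at least $4ar$ apart. Since $h_k$ fixes $F\subset\Bad_m$, they are also at least $4ar$ from $F$. Finitely many of them satisfy $\dist(q,K)<\beta ar$. For each of these, use porosity to choose $q^*\in B(q,\beta ar)$ with $\dist(q^*,K)\geq br$, and set
$$\pi_k(x)=x+\sum_q(q-q^*)\,\zeta\Big(\frac{x-q^*}{ar}\Big).$$
The summands are supported in the disjoint balls $B(q,2ar)$. These lie within $3ar$ of $K$ and at least $2ar$ from $F$. We have $\|D\pi_k-I\|\leq\beta\|D\zeta\|_\infty$, so $\pi_k\in\mathcal D$, and $\pi_k(q^*)=q$. Consequently
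\begin{equation}\label{margin}
\dist\big((h_k\pi_k)^{-1}(p),K\big)\geq br_k\qquad\text{for every $k$-large } p .
\end{equation}
By \eqref{near id}, \eqref{slow} and (ii), on $\supp\pi_k$ we have
$$\dil_{h_k\pi_k}\leq(T-\gamma)+\gamma/2+\gamma/2=T .$$
Elsewhere the derivative is unchanged. So $\dil_{h_k\pi_k}$ is at most $T$ on $K$ and at most $\Lambda$ everywhere. By \eqref{compose}, $h_k\pi_k$ is $\theta_1r$-regular for a constant $\theta_1\leq1$.

Now apply Proposition \ref{damp} to $h_k\pi_k$, with our $\tau$, to get a map $\psi_k$ and a constant $\theta_2$ independent of $k$. Put
$$h_{k+1}=h_k\pi_k\psi_k,\qquad\theta=\min\{\theta_1\theta_2,b/16\}.$$
Then (i) and the first half of (ii) hold for $k+1$. The set $\supp\psi_k$ is $\psi_k$-invariant, and on it $\dil_{h_k\pi_k}\leq T+6d\tau\leq2T$. So there $\dil_{h_{k+1}}\leq2T+M$, which gives the second half of (ii). Finally, $\supp h_{k+1}$ is at least $2ar-\tau r\geq\theta r$ from $F$. This completes the induction.

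The maps $\pi_k$ and $\psi_k$ move points by at most $\beta ar_k$ and $\tau r_k$, and they are supported within distance $1$ of $K$. So the $h_k^{-1}$ converge uniformly. By (ii) and Section \ref{qc}, the limit is $h^{-1}$ for a quasiconformal homeomorphism $h$ with $\dil_h\leq\Lambda$, and $h$ fixes $F$. Summing the displacements gives
\begin{equation}\label{tails}
|h^{-1}-h_k^{-1}|\leq r_k/2,\qquad|h^{-1}-(h_k\pi_k)^{-1}|\leq br_k/2 .
\end{equation}

It remains to estimate the distance from $h(K)$ to a point $p\in P$. By \eqref{tails}, $|\ell_{h_k}(p)-\ell_h(p)|\leq r_k$ for all $k$. Since $\ell_h(p)>0$, there is a first $k$ for which $p$ is $k$-large. If $k>0$, then $\ell_h(p)\leq2r_{k-1}$. If $k=0$, then $\ell_h(p)\leq s(p)+1\leq2$. In both cases $\ell_h(p)\leq2r_k/\theta$. By \eqref{margin} and \eqref{tails}, every $x\in K$ satisfies
$$|x-h^{-1}(p)|\geq\frac{br_k}2\geq\frac{b\theta}4\,\ell_h(p).$$
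As $h$ is $\eta$-quasisymmetric, it follows that $s(p)\leq\eta(4/b\theta)\,|h(x)-p|$. The constant does not depend on $p$ or $x$, and $h(K)$ is bounded. So $h(K)\subset\Bad_{m'}$ for some $m'$.
\end{proof}

\begin{corollary}\label{porous cor}
Let $\Gamma<\Isom(\Hy^n)$ be a non-uniform lattice, $n\geq3$. A compact set $K\subset\R^{n-1}$ can be mapped into a stratum of $\partial_*\Gamma$ by a quasiconformal homeomorphism of $\R^{n-1}$ if and only if $K$ is porous. In that case the union of the hyperbolic rays from $o$ to $K$ is quasi-isometric to a stable subset of $\Gamma$. In particular, $\Gamma$ has a stable subset quasi-isometric to $\Hy^{n-1}$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{bad porous}, Proposition \ref{strata}, and Theorem \ref{push} with $F=\emptyset$. Extend the map to a quasi-isometry of $\Hy^n$. It takes the union of rays to a quasi-convex subset of a bounded neighborhood of some $C_m$. By Proposition \ref{strata} and Lemma \ref{Morse geodesics}, this set is a bounded distance from a stable subset of $X$, on which $d_X$ and $d_\Hy$ are quasi-isometric. For the last assertion take $K$ to be the unit sphere.
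\end{proof}

\subsection{Main Theorem}

Let $\Gamma'$ be a second lattice, normalized in the same way, with associated sets $\Bad'_m$. By Proposition \ref{strata}, the Main Theorem is a consequence of the following.

\begin{theorem}\label{main}
There is a bijection $f:\Bad\to\Bad'$ such that for every $j$ there are an $m$ and a quasiconformal homeomorphism $f_j$ of $\R^d$ with
$$f(\Bad_j)\subset\Bad'_m,\qquad f^{-1}(\Bad'_j)\subset\Bad_m,\qquad f=f_j\text{ on }\Bad_j\cup f^{-1}(\Bad'_j).$$
If $d=2$ and $\epsilon>0$, then $f$ can be chosen to extend to a $(1+\epsilon)$-quasiconformal homeomorphism of $\R^2$.
\end{theorem}

\begin{proof}
We go back and forth, constructing quasiconformal maps $f_j$ and compact sets $E_0\subset E_1\subset\cdots$ such that $f_{j+1}=f_j$ on $E_j$ and, for $j\geq1$,
$$\Bad_j\subset E_j\subset\Bad_{m_j},\qquad\Bad'_j\subset f_j(E_j)\subset\Bad'_{m_j}$$
for some $m_j$. Begin with $f_0=\id$ and $E_0=\emptyset$.

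Suppose $f_j$ and $E_j$ are given. By Lemma \ref{bad porous}, the compact set $f_j(\Bad_{j+1})$ is porous. Theorem \ref{push}, applied to $\Gamma'$, gives a map $h$ that fixes $f_j(E_j)$ and takes $f_j(\Bad_{j+1})$ into some $\Bad'_m$. Put $g=hf_j$ and $E=E_j\cup\Bad_{j+1}$.

The compact set $g^{-1}(\Bad'_{j+1})$ is also porous. Theorem \ref{push}, applied now to $\Gamma$, gives a map $h'$ that fixes $E$ and takes $g^{-1}(\Bad'_{j+1})$ into some $\Bad_m$. Define
$$f_{j+1}=g\circ(h')^{-1},\qquad E_{j+1}=E\cup h'\big(g^{-1}(\Bad'_{j+1})\big).$$
Then $f_{j+1}=g$ on $E$, so $f_{j+1}=f_j$ on $E_j$, and $f_{j+1}(E_{j+1})=g(E)\cup\Bad'_{j+1}$. This completes the induction.

The sets $E_j$ exhaust $\Bad$, and their images exhaust $\Bad'$. So the maps $f_j|_{E_j}$ fit together to give the required bijection.

If $d=2$, choose the maps $h$ and $h'$ so that the product of all their dilatations is at most $1+\epsilon$. Then every $f_j$ is $(1+\epsilon)$-quasiconformal, and from some index on they all agree at two given points of $\Bad$. A subsequence converges to a $(1+\epsilon)$-quasiconformal homeomorphism, and it agrees with $f$ on $\Bad$.
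\end{proof}

\begin{proof}[Proof of the Corollary in the introduction]
The Main Theorem shows that (1) implies (2), and (2) clearly implies (3). To see that (1) implies (4), extend $f_j$ to a quasi-isometry of $\Hy^n$. It takes $C_j$ into a bounded neighborhood of the corresponding set $C'_m$ for $\Gamma'$, and Proposition \ref{strata} applies. The roles of the two lattices can be exchanged.

For the converses, note that a stratum of $\partial_*\Gamma$ is compact and nowhere dense in $\R^{n-1}$, so it has topological dimension at most $n-2$. By Corollary \ref{porous cor}, some stratum contains an $(n-2)$-sphere. Every compact subset of $\varinjlim\Bad_m$ lies in one of the $\Bad_m$. So under either (3) or (4), an $(n-2)$-sphere embeds in a stratum of $\partial_*\Gamma'$, and $n\leq n'$. By symmetry $n=n'$.
\end{proof}

\begin{remark}
Suppose no conjugate of $\Gamma$ is commensurable with $\Gamma'$. By Schwartz's theorem, the map $f$ is then not induced by a quasi-isometry. By \cite{CCM}, at least one of $f$ and $f^{-1}$ must fail to be 2-stable and quasi-mobius. Yet quasisymmetric maps are quasi-mobius in the usual sense, so both maps distort cross-ratios in a controlled way on every stratum. The uniformity over basepoints in the theorems of \cite{CCM} and \cite{Liu} is therefore indispensable, even for these one-ended CAT(0) groups, and even for maps that are arbitrarily close to conformal.
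\end{remark}

For $d\geq3$, the threshold $T$ in Proposition \ref{damp} depends on the porosity constant, which degenerates along the strata. This is why we have no uniform bound on the maps $f_j$, and it leaves the following open.

\begin{question}
Let $\Gamma,\Gamma'$ be non-uniform lattices in $\Isom(\Hy^n)$ with $n\geq4$. Does a single quasiconformal homeomorphism of $S^{n-1}$ carry $\partial_*\Gamma$ onto $\partial_*\Gamma'$?
\end{question}

\end{document}
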